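\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\kk}{\Bbbk}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\sB}{\beta\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the stability of multigraded Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oudot and Scoccola proved that, for $n\geq 2$, the signed bottleneck dissimilarity between the multigraded Betti numbers of two finitely presentable $n$-parameter persistence modules is at most $n^2-1$ times their interleaving distance. We give a one-page proof, which also lowers the constant to $n+1$. An interleaving yields a matrix, indexed by the generators of the two resolutions, whose square is the identity, and the matching is found among the nonzero entries of this matrix. The only tools are the comparison theorem for projective resolutions and Hall's marriage theorem.
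\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Context}
The multigraded Betti numbers of a persistence module list the grades of the generators of its minimal free resolution. A small perturbation of the module can create new generators, so these lists cannot be matched degree by degree. Oudot and Scoccola \cite{OS} showed that stability is restored if a generator may also be matched with one of opposite parity in the same resolution.

Their proof combines three results: a persistent version of Schanuel's lemma, Hilbert's bound on the length of a resolution, and Bjerkevik's stability theorem for free modules \cite{Bj}. The first two give an interleaving of free modules, at the cost of a factor $n+1$. The third turns it into a matching, at the cost of a further factor $n-1$. This note gives a direct argument that is shorter and does not incur the second factor.

\subsection*{Mathematical framework}
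Let $M$ be a finitely presentable $n$-parameter persistence module. Write $\beta_{2\mathbb N}(M)$ and $\beta_{2\mathbb N+1}(M)$ for the multisets of grades of the generators of its minimal free resolution in even and in odd homological degrees. The pair $\sB(M)=(\beta_{2\mathbb N}(M),\beta_{2\mathbb N+1}(M))$ is the \emph{Betti signed barcode} of $M$.

A bijection between multisets of points of $\R^n$ is a \emph{$\delta$-bijection} if it moves each point by at most $\delta$ in the norm $\|\cdot\|_\infty$. The \emph{bottleneck dissimilarity} $\widehat{d_B}(\sB(M),\sB(N))$ is the infimum of the $\delta\geq0$ for which there is a $\delta$-bijection
\[
\beta_{2\mathbb N}(M)\cup\beta_{2\mathbb N+1}(N)\longrightarrow\beta_{2\mathbb N}(N)\cup\beta_{2\mathbb N+1}(M).
\]
Here unions add multiplicities, and $\inf\emptyset=\infty$. We write $d_I$ for the interleaving distance.

\subsection*{Contributions}
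We prove the following.

\begin{theorem}\label{main}
Let $n\geq1$. Any two finitely presentable $n$-parameter persistence modules $M$ and $N$ satisfy
\[
\widehat{d_B}\big(\sB(M),\sB(N)\big)\leq(n+1)\cdot d_I(M,N).
\]
\end{theorem}

Since $n+1\leq n^2-1$ for $n\geq2$, this contains the main theorem of Oudot and Scoccola \cite[Theorem~1.1]{OS}. It is strictly stronger for $n\geq3$, and it covers the case $n=1$ by the same argument.

The proof has two steps. First, we add the differentials of the two resolutions to lifts of the interleaving morphisms, and correct the sum by homotopies until its square is the identity (Proposition~\ref{involution}). Second, for any weights on the generators, such a matrix has a perfect matching along entries that do not decrease the weight (Lemma~\ref{matching}). For a suitable weight, those entries only join nearby generators.

We use neither Schanuel's lemma nor any stability theorem. Hilbert's syzygy theorem is needed only to know that the signed barcodes are finite, and its bound on the length of a resolution plays no role.

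\subsection*{Related work}
The closest work is \cite{OS}. Its strategy is applied to rank exact resolutions in \cite{BOOS}, and is presented, with the constant $n^2-1$, in \cite{Ou}. We know of no other proof in the literature.

Both of our steps adapt known ideas. The induction in Proposition~\ref{involution} is the construction of higher homotopies due to Shamash \cite{Sh} and Eisenbud \cite[Section~7]{Ei}, here started from an interleaving. The proposition takes the place of the persistent Schanuel lemma \cite[Proposition~1.2]{OS}, where the same shifts by multiples of $\eps$ occur. Berkouk \cite{Be} had already lifted interleavings to resolutions up to homotopy. Lemma~\ref{matching} is a compact form of the method of Bjerkevik \cite{Bj}, who orders summands by a real-valued function and verifies Hall's condition with a triangular matrix. What we add is the application of these ideas to both resolutions at once, a verification of Hall's condition by a fixed vector, and a weight that includes the homological degree.

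Asashiba and Patel \cite{AP} prove a different stability theorem for resolutions over finite metric posets. Their matchings allow contractible summands to be added, whereas Theorem~\ref{main} matches the given generators only.

\section{Background and notation}

\subsection*{Persistence modules and interleavings}
Fix a field $\kk$. An \emph{$n$-parameter persistence module} is a functor from the product poset $\R^n$ to finite-dimensional $\kk$-vector spaces. For $r\in\R^n$ and $\delta\geq0$, we write $r+\delta$ for $r+(\delta,\dots,\delta)$. The shift $M[\delta]$ is given by $M[\delta](r)=M(r+\delta)$, and the structure maps define a morphism $\iota_\delta\colon M\to M[\delta]$. An \emph{$\eps$-interleaving} is a pair of morphisms $f\colon M\to N[\eps]$ and $g\colon N\to M[\eps]$ with $g[\eps]f=\iota_{2\eps}$ and $f[\eps]g=\iota_{2\eps}$. The infimum of the $\eps$ for which one exists is $d_I(M,N)$.

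\subsection*{Resolutions and matrices}
Let $F_r$ be the free module on one generator of grade $r\in\R^n$. By Hilbert's syzygy theorem, the minimal free resolution of a finitely presentable module has finitely many generators in total (see \cite[Section~2]{OS}).

Fix such resolutions $P_\bullet\to M$ and $Q_\bullet\to N$, and put $C_i=P_i\oplus Q_i$. Choose a basis of each $P_i$ and each $Q_i$, and let $G$ be the disjoint union of these bases. Each $a\in G$ has a homological degree $\deg a$ and a grade $\gr a\in\R^n$. Let $G_+$ consist of the generators of the even terms of $P_\bullet$ and the odd terms of $Q_\bullet$, and let $G_-=G\setminus G_+$. Thus $\widehat{d_B}$ measures the cost of bijections $G_+\to G_-$.

We work with $G\times G$ matrices over $\kk$. A matrix is \emph{odd} if it maps $\kk^{G_\pm}$ into $\kk^{G_\mp}$, and \emph{even} if it maps $\kk^{G_\pm}$ into $\kk^{G_\pm}$. The \emph{degree} of an entry $T_{ba}$ is $\deg b-\deg a$. A matrix $T$ has \emph{type $(k,\delta)$} if
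\[
T_{ba}\neq0\quad\Longrightarrow\quad \deg b=\deg a+k\quad\text{and}\quad\gr b\leq\gr a+\delta .
\]
The space $\operatorname{Hom}(F_r,F_s[\delta])$ is $\kk$ if $s\leq r+\delta$, and is zero otherwise. Hence matrices of type $(k,\delta)$ are the same as families of morphisms $C_i\to C_{i+k}[\delta]$. Composition is the matrix product, under which types add, and $\iota_\delta$ is the identity matrix $I$.

\subsection*{Two classical facts}
The first is the comparison theorem \cite[Theorem~2.2.6]{We}. Let $C_\bullet\to X$ and $C'_\bullet\to X'$ be projective resolutions, with differentials both denoted $d$.
\begin{itemize}
\item[(C1)] Every morphism $X\to X'$ lifts to a chain map $C_\bullet\to C'_\bullet$.
\item[(C2)] Let $m\geq0$, and let $R\colon C_\bullet\to C'_{\bullet+m}$ satisfy $dR=Rd$. If $m=0$, assume also that $R$ induces the zero morphism $X\to X'$. Then $R=dh+hd$ for some $h\colon C_\bullet\to C'_{\bullet+m+1}$.
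\end{itemize}
Statement (C2) is usually given for $m=0$, but its proof is the same for all $m$. One defines $h$ on $C_i$, by induction on $i$, by lifting $R-hd$ through $d$. This is possible by hypothesis if $i=m=0$, and otherwise by exactness, since $d(R-hd)=(R-dh)d=hdd=0$.

The second is Hall's theorem \cite{Ha}: a finite bipartite graph with parts $G_+$ and $G_-$ of equal size has a perfect matching if every $S\subseteq G_+$ has at least $|S|$ neighbors.

\section{Stability of Betti signed barcodes}

We first construct the matrix, then extract a matching from it, and finally choose the weights.

\begin{proposition}\label{involution}
If $M$ and $N$ are $\eps$-interleaved, then there is a finite sum $D=\sum_{k\geq-1}D_k$, with each $D_k$ odd and of type $(k,(k+1)\eps)$, such that $D^2=I$.
\end{proposition}

\begin{proof}
By (C1), the interleaving lifts to chain maps $\tilde f\colon P_\bullet\to Q_\bullet[\eps]$ and $\tilde g\colon Q_\bullet\to P_\bullet[\eps]$. Set
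\[
D_{-1}=d=\begin{pmatrix}d_P&0\\0&-d_Q\end{pmatrix},\qquad
D_0=\begin{pmatrix}0&\tilde g\\ \tilde f&0\end{pmatrix}.
\]
These matrices are odd and have the required types. The complex $(C_\bullet,d)$ resolves $M\oplus N$, and $dD_0+D_0d=0$. The interleaving equations say that $D_0^2-I\colon C_\bullet\to C_\bullet[2\eps]$ induces zero on $M\oplus N$.

Suppose we have $D=D_{-1}+\dots+D_m$ such that all nonzero entries of $D^2-I$ have degree at least $m$. We have just checked this for $m=0$. Let $R$ be the part of $D^2-I$ of degree $m$. It is even and of type $(m,(m+2)\eps)$, and it equals $D_0^2-I$ if $m=0$. Taking the part of degree $m-1$ in the identity
\[
D(D^2-I)=(D^2-I)D
\]
gives $dR=Rd$. So (C2), with $C'_\bullet=C_\bullet[(m+2)\eps]$, gives $R=dh+hd$ with $h$ of type $(m+1,(m+2)\eps)$. As $R$ is even and $d$ is odd, we may replace $h$ by its odd part. Put $D_{m+1}=-h$. All nonzero entries of
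\[
(D-h)^2-I=(D^2-I)-(Dh+hD)+h^2
\]
have degree at least $m$, and the part of degree $m$ is $R-dh-hd=0$. This completes the inductive step. Since $G$ is finite, $D^2-I=0$ once $m$ is large enough.
\end{proof}

\begin{lemma}\label{matching}
Let $D$ be an odd matrix with $D^2=I$, and let $w\colon G\to\R$ be any function. Join $a$ and $b$ by an undirected edge whenever $D_{ba}\neq0$ and $w(a)\leq w(b)$. The resulting bipartite graph on $G_+\sqcup G_-$ has a perfect matching.
\end{lemma}

\begin{proof}
Since $D$ maps $\kk^{G_+}$ isomorphically onto $\kk^{G_-}$, we have $|G_+|=|G_-|$. Suppose that some $S\subseteq G_+$ has fewer than $|S|$ neighbors. Counting equations and unknowns, we find a nonzero vector $x$, supported on $S$, such that $Dx$ vanishes at every neighbor of $S$. Then $z=x+Dx$ is nonzero, its support contains no edge, and $Dz=z$.

Choose $b$ of largest weight in the support of $z$. Since $0\neq z_b=\sum_aD_{ba}z_a$, some $a$ in the support of $z$ has $D_{ba}\neq0$. As $w(a)\leq w(b)$, the support contains an edge, a contradiction. So Hall's theorem applies.
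\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $M$ and $N$ are $\eps$-interleaved. Apply Lemma~\ref{matching} to the matrix $D$ of Proposition~\ref{involution} and the weight
\[
w(a)=\sum_{j=1}^n(\gr a)_j-(n+1)\,\eps\deg a .
\]
It suffices to show that the grades of the two ends of any edge differ by at most $(n+1)\eps$.

Let $D_{ba}\neq0$ and $w(a)\leq w(b)$, and put $k=\deg b-\deg a$ and $v=\gr b-\gr a$. By Proposition~\ref{involution}, the numbers
\[
u_0=(k+1)\eps\qquad\text{and}\qquad u_j=u_0-v_j\quad(1\leq j\leq n)
\]
are nonnegative. Their sum is
\[
(n+1)(k+1)\eps-\sum_{j=1}^nv_j\;=\;(n+1)\eps-\big(w(b)-w(a)\big)\;\leq\;(n+1)\eps .
\]
So they all lie in $[0,(n+1)\eps]$, and $|v_j|=|u_0-u_j|\leq(n+1)\eps$ for every $j$.
\end{proof}

\begin{example}
Consider the modules of \cite[Figure~1]{OS}, with $\eps>0$. The module $M$ is free on a generator $p$ of grade $(0,0)$. The module $N$ has generators $q_1,q_2$ of grades $(\eps,0),(0,\eps)$, and one relation $r$ of grade $(\eps,\eps)$, with $d_Qr=q_1-q_2$. A single correction gives
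\[
Dp=q_1,\qquad Dr=q_2-q_1,\qquad Dq_1=p,\qquad Dq_2=p+r .
\]
The weights of $r,p,q_1,q_2$ are $-\eps,0,\eps,\eps$, so the edges are $pq_1$, $rq_1$ and $rq_2$. The unique perfect matching pairs $p$ with $q_1$ and $r$ with $q_2$.
\end{example}

\section{Consequences}

\subsection*{Sublevel set persistence}
Let $\varphi$ and $\psi$ be monotonic $\R^n$-valued functions on the cells of a finite CW-complex. Their sublevel set homology modules $H_i(\varphi)$ and $H_i(\psi)$ are finitely presentable and $\|\varphi-\psi\|_\infty$-interleaved. Hence, for every $i$,
\[
\widehat{d_B}\big(\sB(H_i(\varphi)),\sB(H_i(\psi))\big)\leq(n+1)\,\|\varphi-\psi\|_\infty .
\]

\subsection*{Free modules}
If $M$ and $N$ are free of finite rank, then $k=0$ on every edge. So $u_0=\eps$, and $0\leq u_j\leq n\eps$ for $j\geq1$. For $n\geq2$, the matching is therefore an $(n-1)\eps$-bijection. This recovers the finite rank case of Bjerkevik's theorem for free modules \cite{Bj}, which \cite{OS} takes as an input.

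\section{Discussion}

\subsection*{Where the constant comes from}
A linear bound can also be extracted from the ingredients of \cite{OS}. Applying Bjerkevik's theorem to the shifted free modules of \cite[Proposition~1.2]{OS}, and undoing the shifts only afterwards, gives the constant $2n-1$ for $n\geq2$. The value $n+1$ comes from the fact that $D$ lowers the homological degree by at most one. This is the inequality $u_0\geq0$, which lets the homological degree act as one more parameter.

\subsection*{Tightness of Theorem~\ref{main}}
Oudot and Scoccola leave open whether $n^2-1$ is optimal, singling out the cases $n=2$ and $n=4$. By Theorem~\ref{main}, it is not optimal for any $n\geq3$. For $n=1$, the constant $n+1=2$ is attained by the interval module on $[0,2)$ and the zero module, as noted in \cite{OS}. We do not know whether $n+1$ is optimal for $n\geq2$.

\begin{thebibliography}{99}

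\bibitem{AP} H.~Asashiba and A.~K. Patel, \emph{Complex matching distance and stability for minimal projective resolutions, with applications to persistence}, arXiv:2602.15726 (2026).

\bibitem{Be} N.~Berkouk, \emph{Stable resolutions of multi-parameter persistence modules}, arXiv:1901.09824 (2019).

\bibitem{Bj} H.~B. Bjerkevik, \emph{On the stability of interval decomposable persistence modules}, Discrete Comput. Geom. 66 (2021), 92--121.

\bibitem{BOOS} M.~B. Botnan, S.~Oppermann, S.~Oudot, and L.~Scoccola, \emph{On the bottleneck stability of rank decompositions of multi-parameter persistence modules}, Adv. Math. 451 (2024), 109780.

\bibitem{Ei} D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. 260 (1980), 35--64.

\bibitem{Ha} P.~Hall, \emph{On representatives of subsets}, J. London Math. Soc. 10 (1935), 26--30.

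\bibitem{Ou} S.~Oudot, \emph{Differential calculus and optimization in persistence module categories}, arXiv:2411.00493 (2024).

\bibitem{OS} S.~Oudot and L.~Scoccola, \emph{On the stability of multigraded Betti numbers and Hilbert functions}, SIAM J. Appl. Algebra Geom. 8 (2024); arXiv:2112.11901.

\bibitem{Sh} J.~Shamash, \emph{The Poincar\'e series of a local ring}, J. Algebra 12 (1969), 453--470.

\bibitem{We} C.~A. Weibel, \emph{An Introduction to Homological Algebra}, Cambridge University Press, 1994.

\end{thebibliography}

\end{document}
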